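\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\inv}{^{-1}}

\begin{document}
\subjclass[2020]{Primary 14M25, 14P25; Secondary 55M20, 20C30}
\title[The cubing map]{Real Coxeter toric varieties and the cubing map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $W$ be a Weyl group and $\CT_W(\R)$ the real toric variety of its fan of
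chambers. We give a short proof of the formula of Henderson and Lehrer for
the equivariant Euler characteristic of $\CT_W(\R)$. Cubing the coordinates
defines a self-map of $\CT_W(\R)$ which commutes with $W$ and is homotopic to
the identity. The formula is a signed count of its finitely many fixed points.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be the Weyl group of a crystallographic root system $\Phi$ spanning
a Euclidean space $V$. Fix a set $\Pi$ of simple roots, and let
$N\subset V$ be the lattice dual to $\Z\Phi$. The Weyl chambers and their
faces form a complete nonsingular fan with respect to $N$, and we write $\CT_W$
for the resulting toric variety. Its real points form a compact smooth manifold
$\CT_W(\R)$, on which $W$ acts.

The representation of $W$ on the cohomology of the complex variety is the
subject of \cite{procesi}, \cite{stembridge} and \cite{L}. For the real
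variety, Henderson and Lehrer \cite{HL} determined the following invariant.

\begin{definition}
In the Grothendieck ring $R(W)$ of $\Q W$-modules, whose elements we identify
with their characters, put
$$
\Lambda_W=\sum_i(-1)^iH^i(\CT_W(\R),\Q).
$$
\end{definition}

\begin{definition}
For $J\subseteq\Pi$, let $W_J$ be the parabolic subgroup generated by the
reflections in $J$, and let $N_J\subset\R J$ be the lattice dual to $\Z J$.
Write $\pi_{W_J}^{(2)}$ for the character of the permutation action of $W_J$
on $N_J/2N_J$.
\end{definition}

Section 2 contains a new proof of their main result. We denote the sign
character of $W$ by $\varepsilon_W$.

\begin{theorem}[{\cite[Theorem 5]{HL}}]\label{main}
For every $\Phi$, we have
$$
\Lambda_W=\varepsilon_W\sum_{J\subseteq\Pi}(-1)^{|J|}\,
\Ind_{W_J}^W(\pi_{W_J}^{(2)}).
$$
\end{theorem}

The idea is to compose $w\in W$ with the map $F$ which cubes every coordinate.
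Over $\R$, this does not change the homotopy class of $w$, but it replaces the
fixed locus by a finite set of nondegenerate points. These points are
counted by the induced characters in Theorem \ref{main}, and their indices are
the signs. The proof uses only the coordinate charts of $\CT_W(\R)$, the fact
that a chamber is a fundamental domain, and the classical Lefschetz theorem.

In Section 3, we shorten the passage from Theorem \ref{main} to its
explicit form in type A.

\begin{theorem}[{\cite[Theorem 6]{HL}}]\label{typea}
For $\Phi$ of type $\mathrm{A}_{n-1}$, we have
$$
\Lambda_{\Sym_n}=\sum(-1)^m\,
\Ind_{\Sym_{n_0}\times\cdots\times\Sym_{n_m}}^{\Sym_n}
(1\boxtimes\varepsilon_{\Sym_{n_1}}\boxtimes\cdots\boxtimes
\varepsilon_{\Sym_{n_m}}),
$$
summed over all $m\geq0$ and all $(n_0,\dots,n_m)$ with sum $n$ such that
$n_0\geq0$ and $n_1,\dots,n_m$ are positive and even.
\end{theorem}

\begin{remark}
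Power maps of complex toric varieties were used as substitutes for Frobenius
by Totaro \cite{totaro}; see also \cite[\S3]{weber}. Composing an automorphism
of finite order with Frobenius, so as to be left with finitely many fixed
points, is a device familiar from \cite{DL}, and Lehrer \cite{L} studied the
complex variety $\CT_W$ by counting rational points. What we add is the
combination of these ideas with the homotopy from $F$ to the identity on the
real locus. We know of no earlier proof of Theorem \ref{main} along these
lines.
\end{remark}

Section 4 compares the argument with the earlier approaches.

\section{Proof of Theorem \ref{main}}

Our one tool from topology is the Lefschetz theorem in the following form
(see \cite[Chapter VII, \S\S5--6]{dold} or \cite{AB}). If $f$ is a smooth
self-map of a closed manifold $X$, orientable or not, and
$\det(1-d_pf)\neq0$ at every fixed point $p$, then
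\begin{equation}\label{lefschetz}
\sum_i(-1)^i\tr(f^*,H^i(X,\Q))=\sum_{f(p)=p}\sgn\det(1-d_pf).
\end{equation}

We recall how $X=\CT_W(\R)$ is constructed \cite[\S\S1.3--1.4, 4.1]{F}.
Each cone $\tau$ of the fan gives an open set $U_\tau$, with
$U_\tau\cap U_{\tau'}=U_{\tau\cap\tau'}$ and $wU_\tau=U_{w\tau}$. Each
$\lambda\in\Z\Phi$ gives a monomial $t^\lambda$, with
$t^\lambda\circ w=t^{w\inv\lambda}$. If $C$ is the closed fundamental chamber,
the coordinates $t^\alpha$ ($\alpha\in\Pi$) identify $U=U_C$ with $\R^\Pi$.
The face $C_J=C\cap J^\perp$ gives the subset of $U$ where $t^\alpha\neq0$
for all $\alpha\in J$. The translates $xU$ ($x\in W$) form an atlas in which
the transition maps and the action of $W$ are given by Laurent monomials.

For $0\leq s\leq2$, the map $a\mapsto a|a|^s$ is a multiplicative bijection of
$\R$, so it commutes with Laurent monomials. Applying it to the coordinates
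of every chart therefore defines a map $X\to X$ which commutes with $W$.
This map varies continuously with $s$, and is the identity when $s=0$.

\begin{definition}
Let $F:X\to X$ be the map obtained for $s=2$, which cubes each coordinate.
Let $S$ be its set of fixed points, that is, the set of points with
coordinates in $\{0,\pm1\}$. For $J\subseteq\Pi$, let $S_J$ consist of the
points of $S\cap U$ whose nonzero coordinates are exactly those indexed by $J$.
\end{definition}

\begin{proposition}\label{points}
If $p\in S_J$ and $x\in W$, then $xp\in U$ if and only if $x\in W_J$. Moreover,
$S$ is the disjoint union of the sets $WS_J$ for $J\subseteq\Pi$, and
$WS_J\cong W\times_{W_J}(N_J/2N_J)$ as $W$-sets.
\end{proposition}
\begin{proof}
Write the face $C\cap x\inv C$ of $C$ as $C_K$. Then
$$
xp\in U\iff p\in U_{C_K}\iff K\subseteq J\iff xC_J\subseteq C\iff x\in W_J.
$$
The last step holds because $C$ meets each $W$-orbit exactly once, and the
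pointwise stabiliser of $C_J$ is $W_J$ \cite[\S1.12]{humphreys}.

Identify $\omega\in N_J/2N_J$ with the point of $S_J$ at which
$t^\alpha=(-1)^{\langle\omega,\alpha\rangle}$ for $\alpha\in J$. We have
\begin{equation}\label{roots}
x\inv\alpha\in\alpha+\Z J\qquad(x\in W_J,\ \alpha\in\Pi),
\end{equation}
so $W_J$ preserves $S_J$, and the formula $t^\alpha\circ x=t^{x\inv\alpha}$
shows that the identification is $W_J$-equivariant. The sets $xS_J$ cover $S$,
since the charts cover $X$. By the first assertion, $xS_J$ meets $yS_{J'}$ only
if $y\inv x\in W_J$, and then $J'=J$. This proves the second assertion.
\end{proof}

It remains to find the terms of \eqref{lefschetz} for $f=wF$.

\begin{proposition}\label{index}
For $w\in W$, the fixed points of $wF$ are the points of $S$ fixed by $w$.
If such a point $p$ lies in $WS_J$, then $\det(1-d_p(wF))$ is nonzero, with
sign $(-1)^{|J|}\varepsilon_W(w)$.
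\end{proposition}
\begin{proof}
Let $k$ be the order of $w$. If $wF(p)=p$, then $F^k(p)=p$, because $w$
commutes with $F$. Each coordinate of $p$ is thus a real solution of
$a^{3^k}=a$, so $p\in S$, and hence $wp=p$. The converse is clear.

After conjugating $w$, we may assume that $p\in S_J$. Then $w\in W_J$ by
Proposition \ref{points}. Near $p$ we have
$t^\alpha\circ wF=t^{3w\inv\alpha}$, and we take as local coordinates
$\log|t^\alpha|$ for $\alpha\in J$ and $t^\alpha$ for $\alpha\notin J$.
By \eqref{roots}, the coordinates of the first kind transform linearly among
themselves by $3A$, where $A$ is the transpose of the matrix of $w\inv$ on
$\R J$. A coordinate $t^\alpha$ of the second kind becomes $(t^\alpha)^3$ times
a smooth function, and this has zero differential at $p$. Hence
$$
\det(1-d_p(wF))=\det(1-3A).
$$
The eigenvalues of $A$ are roots of unity, so $\det(z-3A)$ does not vanish for
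$0\leq z\leq1$. Its sign at $z=1$ is therefore that of
$\det(-3A)=(-3)^{|J|}\varepsilon_W(w)$.
\end{proof}

Since $wF$ is homotopic to $w$, the left-hand side of \eqref{lefschetz} for
$f=wF$ is $\Lambda_W(w)$. (The traces of $w$ and $w\inv$ on a $\Q W$-module
agree.) The two propositions now give
\begin{align*}
\Lambda_W(w)&=\varepsilon_W(w)\sum_{J\subseteq\Pi}(-1)^{|J|}\,|(WS_J)^w|\\
&=\varepsilon_W(w)\sum_{J\subseteq\Pi}(-1)^{|J|}\,
\Ind_{W_J}^W(\pi_{W_J}^{(2)})(w),
\end{align*}
which is Theorem \ref{main}.\qed

\section{Type A}

Now let $W=\Sym_n$. We work in the ring $\prod_{n\geq0}R(\Sym_n)$ under the
induction product. Write $h_n$ and $e_n$ for the trivial and sign characters of
$\Sym_n$, and put $\pi_n=\pi_{\Sym_n}^{(2)}$. The next result is proved in
\cite[\S3]{HL} by an analysis of cycle types. Duality gives it at once; the
dual description by even subsets also appears in \cite[\S3]{CCK}.

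\begin{proposition}\label{even}
For $n\geq1$, we have $\pi_n=\sum_{j\textup{ even}}h_{n-j}h_j$, where
$0\leq j\leq n$.
\end{proposition}
\begin{proof}
The $\bbF_2W$-modules $N/2N$ and $\Z\Phi/2\Z\Phi$ are dual. A square matrix and
its transpose have the same nullity, so each $w$ has equally many fixed points
on the two. As $\Z\Phi$ is the direct summand of $\Z^n$ on which the coordinate
sum vanishes, $\Z\Phi/2\Z\Phi$ is the $W$-set of subsets of $\{1,\dots,n\}$ of
even size. The subsets of size $j$ afford the character $h_{n-j}h_j$.
\end{proof}

The remaining calculation is that of \cite[\S3]{HL}. Put $H=\sum_{n\geq0}h_n$,
and let $H_\ev$ and $E_\ev$ be the sums of the $h_n$ and of the $e_n$ over even
$n\geq0$. Let $\theta$ be the ring involution sending $\chi\in R(\Sym_n)$ to
$(-1)^n\varepsilon_{\Sym_n}\chi$. Then $\theta(H_\ev)=E_\ev$, and
$\theta(H)=H\inv$ by \cite[Chapter I, (2.6) and \S7]{macdonald}.

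Subsets $J\subseteq\Pi$ correspond to compositions $(n_1,\dots,n_m)$ of $n$,
with $|J|=n-m$ and $\Ind_{W_J}^W(\pi_{W_J}^{(2)})=\pi_{n_1}\cdots\pi_{n_m}$.
So Theorem \ref{main} and Proposition \ref{even} give
$$
\theta\Big(1+\sum_{n\geq1}\Lambda_{\Sym_n}\Big)
=\sum_{m\geq0}\Big(-\sum_{n\geq1}\pi_n\Big)^m=(HH_\ev)\inv.
$$
Applying $\theta$, we find that
$$
1+\sum_{n\geq1}\Lambda_{\Sym_n}=HE_\ev\inv
=H\sum_{m\geq0}(-1)^m(e_2+e_4+\cdots)^m.
$$
The component of degree $n$ is Theorem \ref{typea}.\qed

\section{Comparison with earlier approaches}

The proof in \cite[\S2]{HL} has four steps. It expresses $\Lambda_W(w)$ as the
Euler characteristic of the fixed locus $X^w$, using the Lefschetz theorem for
maps of finite order with non-isolated fixed points. It passes to compact
supports in order to add up contributions from strata. It takes from \cite{L}
the decomposition into torus orbits, with the action of $W$ on them. Finally,
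it determines the fixed locus of $w$ on each real torus.

In Section 2, no fixed locus of positive dimension occurs. There is thus no
need for a stratification, for compact supports, or for the torus action. The
only local calculation is the Jacobian of a monomial map. The two proofs do
share their combinatorics: $S$ contains one point from each connected component
of each real torus orbit, and Proposition \ref{points} is the finite
counterpart of the orbit decomposition.

One may also approach $\Lambda_W$ through cellular chains. The existence of a
$W$-stable CW structure is noted in \cite[\S2]{HL}, and the cellular complex
of a general real toric variety is described, modulo $2$, in \cite[\S7]{BFMH}.
Casian and Kodama \cite{CK} construct a complex of $\Z W$-modules from another
cell decomposition. To take traces on such a complex, one must first establish
the cell structure and the action of $W$ on oriented cells. The homotopy
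$a\mapsto a|a|^s$ makes this unnecessary.

The individual cohomology groups have been described as $W$-modules by
Henderson \cite{henderson} in type A, using Rains' theorem on De~Concini--Procesi
models. Cho, Choi and Kaji \cite{CCK} express them in all types through
subcomplexes of the Coxeter complex, using a stable splitting of real
moment-angle complexes. These results are finer than Theorem \ref{main} and
rest on deeper theory; the method of Section 2 sees only the alternating sum.

\end{document}
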